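# Localization length and finite-size scaling in the deterministic Nagel-Schreckenberg model with stochastic boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic Nagel-Schreckenberg model with random injection and a randomly blocked exit, for arbitrary maximum velocity. A microscopic domain wall is constructed and analyzed without any closure approximation. This gives a) a proof of the first-order transition between free flow and jamming, b) the exact localization length of the density profile throughout both phases, and c) the finite-size scaling of profile and current, with error bounds. In particular, the slope $k\approx2$ of the inverse localization length, which Cheybani, Kertész and Schreckenberg measured for $v_{max}=5$ and left unexplained, is $k=1.9986$.

## I. Introduction

A driven lattice gas between two reservoirs can change its bulk state abruptly when a boundary rate is varied [1]. The best understood example is the asymmetric exclusion process, which has been solved for random-sequential [2] and parallel update [3–5]. Its first-order transition is explained by a domain wall that performs a random walk between a dilute and a dense region [6], and its finite-size scaling follows from the exact solution [7]. For most other models the domain wall picture is an assumption.

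The Nagel-Schreckenberg (NS) model [8] adds higher velocities and gradual acceleration. Cheybani, Kertész and Schreckenberg [9] simulated its deterministic version with injection rate $\alpha$ and extinction rate $\beta$, and found a first-order transition. For $\alpha=1$ and $v_{max}\ge5$ they proposed a jam current $4\beta/5$ and a transition at $\beta_c=5/6$. Their density profiles for $v_{max}=5$ were exponentials with exponent $k(\beta-0.8362)$, where $k\approx2$. They left the factor $k$ as an open question.

Later work clarified the two pure phases. Jia and Ma described the boundaries by Markov chains and obtained the inflow [10,11]. They went on to treat the free-flow profile and the influence of the exit on capacity and density [12]. The currents $q_{in}$ and $q_{out}$ used below, and the border found by equating them, should be credited to this approach. The closest exact result on the competition between the boundaries is due to de Gier [13]. He obtained the stationary state and the correlation length of a related model with instantaneous acceleration, for $v_{max}=2$. To our knowledge, neither the localization length nor the finite-size scaling has been derived for the open NS model with $v_{max}>1$.

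We derive both for every $v_{max}$, and prove the phase diagram along the way. Two ingredients are familiar. One is a minimum formula for trajectories of Newell's type [14,15]. The other is the equation for the decay rate of a queue [16]. The new step is to run the entrance and the exit on separate clocks, which turns the domain wall picture into an exact statement.

Section II defines the model. Sections III and IV give the results for the current, the global density and the density profiles. They are proved in Section V and discussed in Section VI.

## II. Model

The road has sites $1,\dots,L$, and we write $V=v_{max}\ge2$. In each time step all cars simultaneously replace their velocity $v$ by $\min(v+1,V,\text{gap})$ and advance by this amount.

The boundaries are those of [9]. Before the update, a car with velocity $V$ is put on site 0 with probability $\alpha$. We call this an attempt. The car is discarded if site 1 is occupied. Independently, site $L+1$ is blocked with probability $1-\beta$. If it is not blocked, the first car is unhindered and leaves when it passes site $L$.

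We assume $0<\beta<1$, and either $0<\alpha<1$ or $\alpha=1$ with $V\ge3$. The full road at rest can be reached from every configuration, so the stationary state is unique. Its current is $q$, its profile is $\rho(i)$ and its global density is $\bar\rho$.

The results are expressed through two finite Markov chains which do not depend on $L$.

*Entrance chain.* A state is an integer vector $\psi=(\psi_1,\dots,\psi_V)$. Here $\psi_j$ is the farthest site that the speed limit and the car ahead allow a new car to reach in $j$ steps. With $d_j=\psi_j-\psi_{j-1}$, the admissible states are given by

$$0\le\psi_1\le V,\qquad d_V=V,\qquad d_{j+1}-1\le d_j\le V\quad(2\le j<V).\tag{1}$$

If $\psi_1\ge1$, a car is injected with probability $\alpha$. Its positions are $\xi_0=0$, $\xi_1=\psi_1$ and $\xi_j=\min(2\xi_{j-1}-\xi_{j-2}+1,\ \xi_{j-1}+V,\ \psi_j)$. The new state is

$$\psi_j'=\xi_j-1\ \ \text{(injection)},\qquad \psi_j'=\min(Vj,\psi_{j+1})\ \ \text{(no injection)},\tag{2}$$

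where $\psi_{V+1}=\psi_V+V$. Let $e^{\Lambda(\theta)}$ be the Perron root of the transition matrix with an extra weight $e^\theta$ for each injection.

*Exit chain.* Cars leave in batches of consecutive departures. The state $C\in\{1,\dots,V\}$ is the largest possible size of the next batch. Its actual size $U$ and the new state are

$$U=\min(C,G),\qquad C'=\min(U+1,V),\qquad P(G\ge j)=\beta^j,\tag{3}$$

with a fresh variable $G$ for each batch. Let $e^{\Gamma(\theta)}$ be the Perron root of this $V\times V$ matrix with the weight $e^{\theta U}$.

All constants below, including those in $O(\cdot)$, are independent of $L$ and of the site. They depend on $V$, and are uniform on compact subsets of the open square $0<\alpha,\beta<1$ and of the line $\alpha=1$. We take $L$ larger than such a constant. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

## III. Current and Global Density

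The functions $\Lambda$ and $\Gamma$ are analytic and convex. Their first two derivatives at zero are the mean and the asymptotic variance per step of the counted quantity (see [17] and the appendices). The two boundaries by themselves carry the currents

$$q_{in}=\Lambda'(0),\qquad q_{out}=\frac S{1+S},\qquad S=\Gamma'(0)=\sum_{j=1}^V\beta^{j(j+1)/2}.\tag{4}$$

Their competition is governed by the number

$$c=\theta_*-\Big(1+\frac1V\Big)\Lambda(\theta_*),\qquad\text{where}\quad \Lambda(\theta_*)+\Gamma\big(\Lambda(\theta_*)-\theta_*\big)=0.\tag{5}$$

Here $\theta_*$ is the nonzero root, and $\theta_*=0$ if $q_{in}=q_{out}$. We also put

$$\Delta=1-\Big(1+\frac1V\Big)q_{out}>0,\qquad\sigma^2=\Lambda''(0)+\frac{\Gamma''(0)}{(1+S)^3},\qquad\varepsilon=|c|+\frac1L.$$

The number $c$ has the sign of $q_{out}-q_{in}$. More precisely,

$$q_{out}-q_{in}=B\Delta\,c,\tag{6}$$

where $B$ is positive and analytic in the rates, and $B=\sigma^2/(2\Delta^2)$ on the border $q_{in}=q_{out}$.

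To see this, let $\Phi(\theta)=\Lambda(\theta)+\Gamma(\Lambda(\theta)-\theta)$. Since $\Gamma$ is increasing, $\Phi$ is convex. It satisfies $\Phi(0)=0$, $\Phi'(0)=(1+S)(q_{in}-q_{out})$ and $\Phi''(0)>0$. On the border $\Phi''(0)=(1+S)\sigma^2$.

The loops $U=0$ and $U=V$ give $\Gamma(\theta)\ge\max[\ln(1-\beta),V\theta+V\ln\beta]$. Appendix A gives $\Lambda\ge\max[\ln(1-\alpha),\frac23(\theta+\ln\alpha)]$. Hence $\Phi\to\infty$ in both directions. The function $\Phi(\theta)/\theta$ therefore has a single zero $\theta_*$, which is simple, and

$$\theta_*\int_0^1(1-t)\,\Phi''(t\theta_*)\,dt=(1+S)(q_{out}-q_{in}).$$

Finally $\Lambda'<V/(V+1)$ by Appendix A, so $c/\theta_*>0$. This proves (6).

Our first result is the current of the finite system:

$$\boxed{\,q=\min(q_{in},q_{out})-\frac{|q_{out}-q_{in}|}{e^{|c|L}-1}\,\big[1+O(\varepsilon)\big].}\tag{7}$$

Expressions at $c=0$ are understood by continuity. Thus the finite-size correction is exponentially small inside both phases, while on the border it is $-\sigma^2/(2\Delta L)+O(L^{-2})$.

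For the global density we find

$$\lim_{L\to\infty}\bar\rho=\begin{cases}q_{in}/V,&c>0\quad\text{(free flow)},\\ 1-q_{out},&c<0\quad\text{(jamming)}.\end{cases}\tag{8}$$

The transition is therefore of first order, with a jump $\Delta$. In a finite system the jump is rounded according to

$$\bar\rho=\frac{q_{in}}V+\Delta\left[\frac1{cL}-\frac1{e^{cL}-1}\right]+O(\varepsilon).\tag{9}$$

## IV. Density Profiles

### A. General $\alpha$ and $\beta$

Let $\rho_{in}(i)$ be the profile of a semi-infinite road without an exit. For $i>V^2$ it has period $V$ and mean $q_{in}/V$. We call a site *regular* if $\rho_{in}(i)<1-q_{in}$. For $\alpha<1$ all sites $i>V^2$ are regular. For $\alpha=1$ the regular ones are those with $\rho_{in}(i)=0$. Define

$$F(x)=\frac{e^{cx}-1}{e^{cL}-1}.$$

There is a constant $K$ such that, at all regular sites with $K\le i\le L-K$,

$$\boxed{\begin{aligned}\rho(i)-\rho_{in}(i)&\asymp F(i)&&\text{for }c\ge0,\\ 1-q_{out}-\rho(i)&\asymp1-F(i)&&\text{for }c\le0.\end{aligned}}\tag{10}$$

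At the other sites of this range the upper bounds hold for the absolute values. In free flow the influence of the exit thus decays as $e^{-c(L-i)}$. In the jam the influence of the entrance decays as $e^{-|c|i}$. **The localization length is exactly $1/|c|$, at any distance from the transition.**

Near the transition the amplitude is determined too. For all $K\le i\le L-K$,

$$\boxed{\,\rho(i)=[1-F(i)]\,\rho_{in}(i)+F(i)\,(1-q_{out})+O(\varepsilon).}\tag{11}$$

In the scaling window $c=O(1/L)$ the error is $O(1/L)$. On the border the profile is linear on each of the $V$ sublattices, up to this error.

### B. $\alpha=1$

Here $\Lambda(\theta)=2\theta/3$, so the transition takes place at the root of

$$\beta+\beta^3+\beta^6+\dots+\beta^{V(V+1)/2}=2.$$

This root decreases strictly with $V$. It lies in $(0,1)$ and the polynomial is monic with integer coefficients, so it is irrational and never equals $5/6$. By (6), $c=k(\beta-\beta_c)+O((\beta-\beta_c)^2)$ with

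$$k=\frac{2(V-2)}V\;\frac{dS/d\beta}{\Gamma''(0)}\bigg|_{\beta=\beta_c}.$$

A closed form for $\Gamma''(0)$ is given in Appendix B. For $V=5$ one has $dS/d\beta=8.7878$ and $\Gamma''(0)=5.2763$ at the root, and

$$\beta_c=0.83640,\qquad k=1.9986.$$

The values measured in [9] on the regular sites $i=6+5n$ are $0.8362$ and about 2. The deviation from $5/6$ seen there is therefore not a finite-size effect. At $\beta_c$ the current is $2/3-0.489/L+O(L^{-2})$.

### C. $\beta=1-\alpha$

For $V=5$, Eq. (4) and Appendix A give $\alpha_c=0.4400$. At this point $\Delta=0.478$, $\sigma^2=0.407$, and $q_{out}-q_{in}$ has slope $1.677$ in $\beta$ along the line. Equation (6) gives $k=3.94$. The fits in [9] gave $\alpha_c=0.44$ and $k=3.75$, the latter about 5% below the exact slope.

## V. Domain Wall

We now prove (7)–(11).

### A. Trajectories

Start from the empty road and label the cars $n=0,1,\dots$ in order of entry. Car $n$ is on site 0 at time $s_n$. Its position is $x_n(t)$, its last move is $v_n(t)$ and its gap is $\gamma_n(t)$. For the first car on the road we set $\gamma_n=L-x_n$. A car that does not leave then moves by $\min(v_n+1,V,\gamma_n)$, whether or not the exit is open.

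The acceleration limit matters only during the first $V-1$ moves:

$$\min(V,\gamma_n(t))\le v_n(t)+1\qquad\text{for }t\ge s_n+V-1.\tag{12}$$

Indeed, the first move is at least 1, and the car accelerates as long as the inequality fails. So it holds at some time between $s_n+1$ and $s_n+V-1$.

Once it holds, it persists. The next move is $V$ or $\gamma_n(t)$, and only the second case needs checking. A first car then has $\gamma_n(t+1)=0$. Any other car has

$$\gamma_n(t+1)\le v_{n-1}(t+1)\le v_{n-1}(t)+1\le\gamma_n(t)+1,$$

even if car $n-1$ leaves. The last inequality is the exclusion rule $x_n(t)\le x_{n-1}(t-1)-1$.

Now cut the time axis after every step without a departure. The piece number $m=0,1,\dots$ is a batch of $U_m\ge0$ departures followed by one such step. It begins at time $m+\nu_m$, where $\nu_m=U_0+\dots+U_{m-1}$. Car $n$ can leave in batch $m$ only in the step starting at time $m+n$.

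Suppose car $n$ is on the road at time $m+n$. Then $\nu_m\le n$, and each car $l$ with $\nu_m\le l\le n$ is on the road at time $m+l$. Iterating the exclusion rule along these cars gives

$$x_n(m+n)\le L-n+\nu_m.\tag{13}$$

In particular $U_m\le V$, so $b_m=Vm-\nu_m-L$ is nondecreasing.

Put $y_n(t)=V(t-n)-n-x_n(t)$ and $a_n=y_n(s_n+V-1)$. Let departed cars continue at speed $V$. The speed limit makes $y_n$ nondecreasing, and exclusion gives $y_n(t+1)\ge y_{n-1}(t)$ while car $n$ is on the road. Hence $a_n\ge a_{n-1}$. We claim that

$$x_n(m+n)=Vm-n-\max(a_n,b_m)\tag{14}$$

from time $s_n+V-1$ until the car leaves. At time $s_n+V-1$ this is (13). Afterwards (12) gives $y_n(t+1)=\max(y_n(t),y_{n-1}(t))$ for a following car. For a first car that stays, it gives $y_n(t+1)=\max(y_n(t),b_{t+1-n})$. Induction proves (14).

The right-hand side of (14) exceeds $L$ after the departure, and is below $V^2$ before time $s_n+V-1$. Without an exit, (14) holds with $b_m=-\infty$.

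Let $n_s$ be the number of cars injected before time $s$, and let $\mu_s=s-n_s$. The room available to a new car is

$$\psi_j(s)=\min\big(Vj,\ x_{n_s-1}(s+j-1)-1\big).$$

For $j\ge V-1$, Eq. (14) gives, with $a_{-1}=-\infty$,

$$V\mu_s-n_s+Vj-\psi_j(s)=\max\big(V\mu_s-n_s,\ a_{n_s-1},\ b_{\mu_s+j}\big).\tag{15}$$

Call this quantity $A_s$ when $j=V-1$. Thus

$$A_s=V\mu_s-n_s+w,\qquad w=V(V-1)-\psi_{V-1}(s)\in[0,V(V-1)].$$

Without an injection $A_{s+1}\ge A_s$ by (15). If car $n$ is injected, $A_{s+1}=a_n\ge A_s$. In both cases the increment is at most $V^2$.

The vector $\psi(s)$ always obeys (2) with the actual $\psi_{V+1}(s)$. It also inherits $d_{j+1}\le d_j+1$, for $j\ge2$, from the car ahead. If

$$b_{\mu_s+V+1}\le A_s,\tag{16}$$

then (15) shows that $d_V=d_{V+1}=V$. In that case $\psi(s)$ is admissible and makes a transition of the entrance chain.

### B. Two clocks

We generate the blockages from independent variables $G_m$ distributed as in (3). In batch $m$ the exit is open for the first $G_m$ steps and blocked in the next, if the batch lasts that long. The geometric law has no memory, so this reproduces the model. We have $U_m=\min(C_m,G_m)$, where $C_m$ is the size the batch would have if the exit stayed open.

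We now read the random variables one at a time, using an entrance clock $s$ and an exit clock $m$. An *entrance step* reads the attempt at time $s$ and raises $s$ by one. An *exit step* reads $G_m$ and raises $m$ by one. Define

$$X=L-n_s+\nu_m,\qquad D=m-\mu_s,\qquad\text{so that}\quad A_s-b_m=X-VD+w.$$

By (14), $X$ is the position that the next car would take if it were queued. This is our domain wall.

We start at $s=0$ and $m=\lfloor L/V\rfloor$. No car can leave earlier, so $X=L$ and $0\le A_s-b_m<V$. The rule is:

1. If $D=V+1$, make an exit step. We call it forced.
2. Otherwise make an entrance step if $A_s<b_m$, or if $X>L-V$ and $A_s<b_m+V$.
3. In all other cases make an exit step.

*Bounds.* The rule keeps $D\ge V+1$. Equation (13) for car $n_s-1$ gives $X\ge0$, which is trivial if that car has left. Entrance steps start from $A_s-b_m<V$, and unforced exit steps start from $A_s-b_m\ge0$. A forced step ends with $D=V+2$. Consequently

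$$|A_s-b_m|\le V(V+2),\qquad X-VD=O(1),\tag{17}$$

and forced steps occur only for $X\le2V^2+3V$.

*No future information is used.* We show by induction that $X\le L$, and that the variables already read determine $\nu_0,\dots,\nu_m$ and the first $V-1$ moves of all cars $n<n_s$.

Since $D\ge V+1$, these data determine $\psi_1(s),\dots,\psi_V(s)$ through (14). They therefore determine the type of the next step and the first moves of a new car.

In an exit step only cars $n<\nu_m+V$ can leave. If $X\le L-V$, all of them have $n<n_s$. If $X>L-V$, then $a_{n_s}\ge A_s\ge b_m+V$. By (14), car $n_s$ is then not beyond site $L-V$ at time $m+n_s$ and cannot leave. In both cases only cars $n<n_s$ matter. Their positions and velocities are given by (14), so $C_m$ is known and $\nu_{m+1}\le n_s$.

This completes the induction. Each step therefore reads a variable that is independent of the past.

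*The boundaries decouple.* With $K_0=5V^2$ we have

$$X\ge K_0\ \Rightarrow\ b_{m-1}\le A_s,\qquad\quad X\le L-K_0\ \Rightarrow\ A_{s-1}<b_m.\tag{18}$$

Entrance steps cannot raise $X$, and exit steps cannot lower it. In the first case the last exit step thus started at a position $\ge X-V$ and was not forced. If there has been none, the claim holds by the initial condition. In the second case the last entrance step started at a position $\le X+1\le L-V$. The rule now gives (18).

The first implication gives (16). So for $X\ge K_0$ an entrance step is a step of the entrance chain.

The second gives $a_n<b_m$ for all $n\le n_s-2$, which includes the cars $\nu_m,\dots,\nu_m+2V$. For these cars (13) is an equality in batches $m$ and $m+1$. Thus $C_m\ge1$. Moreover, car $\nu_{m+1}+j$ gets its turn in batch $m+1$ on site $L-j$ with velocity $U_m$. It can leave exactly if $j<\min(U_m+1,V)$. So for $X\le L-K_0$ an exit step is a step of the exit chain.

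*The wall cannot be trapped.* Fix a distance $R$. From any state the wall reaches a position $\le\max(X-R,K_0)$ within $O(R+1)$ steps, with probability at least $e^{-O(R+1)}$. The same holds for a position $\ge\min(X+R,L-K_0)$.

To move left, prescribe $G=0$ and an attempt in every entrance step. Then $X$ cannot increase. Each exit step raises $b_m$ by $V$, so runs of exit steps have bounded length by (17). While $X\ge K_0$, at least every second entrance step injects a car and lowers $X$.

To move right, prescribe $G\ge V$ and, if $\alpha<1$, no attempts. Then $A_s$ rises at least once in any $T_0$ entrance steps, for some constant $T_0$. For $\alpha<1$ this holds because $A_s-w$ rises by $V$ in each of them.

For $\alpha=1$, suppose $A_{s+T_0}=A_s$. Each injection lowers $\psi_1$ by one, so $\mu$ rises at least twice in $2V+2$ steps. By (15), condition (16) then holds at all times from $s$ to $s+T_0-2V-2$. The entrance therefore falls into the cycle of Appendix A, in which $A$ rises by $V-2\ge1$ per period. This is a contradiction for large $T_0$.

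Meanwhile, as long as $X\le L-K_0$, the batch sizes are $C,C+1,\dots,V,V,\dots$, so $b_m$ rises by at most $V^2$ altogether. By (17) only $O(1)$ entrance steps can occur. Every other step raises $X$.

### C. Distribution of the wall

Let $\delta f$ be the change of $f$ in one step. Let $\langle f\rangle$ be the long-run average over steps of the expectation of $f$. Where necessary we take a fixed Banach limit of the Cesàro means. Then $\langle\delta f\rangle=0$ for bounded $f$. We write $\pi(\cdot)=\langle\mathbf 1\{\cdot\}\rangle$. Since $X$ and $D$ are bounded and $n_s/s\to q$,

$$\tau:=\langle\delta s\rangle=\frac1{2-q},\qquad\langle\delta n\rangle=\langle\delta\nu\rangle=q\tau,\qquad\langle\delta m\rangle=(1-q)\tau.$$

Let $r(\psi)$ and $\tilde r(C)$ be the positive right eigenvectors of the two weighted matrices, at the arguments $\theta_*$ and $\Lambda_*-\theta_*$, where $\Lambda_*=\Lambda(\theta_*)$. We normalize their mean entry to 1, and set them equal to 1 on inadmissible states. By (5) and the decoupling, the quantity

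$$e^{-cY}:=e^{(\Lambda_*-\theta_*)X+\Lambda_*D}\,r(\psi)\,\tilde r(C)$$

is conserved on average by both kinds of step in the bulk $K_0\le X\le L-K_0$. Explicitly,

$$Y=X-\frac1c\big[\Lambda_*(D-X/V)+\ln r+\ln\tilde r\big]=X+O(1),$$

and this extends continuously to $c=0$. Thus $g(Y)$ is a martingale in the bulk, where $g(y)=(1-e^{-cy})/c$.

We also need a linear version of $Y$. Let $h$ and $\tilde h$ be the derivatives of the eigenvectors at argument zero. Differentiating the eigenvalue equations shows that

$$\delta M=\delta n-q_{in}\delta s+\delta h,\qquad\delta\tilde M=\delta\nu-S\,\delta m+\delta\tilde h$$

have conditional mean zero for $X\ge K_0$ and for $X\le L-K_0$, respectively. Put

$$W=\frac1\Delta\big[(1-q_{out})(X+\tilde h)-q_{out}D-h\big].$$

Expanding $Y$ in $\theta_*$ and using (6) and (17) gives

$$Y-W=O(|c|),\qquad\delta W=Bc\,\delta s+\frac{(1-q_{out})\,\delta\tilde M-\delta M}{\Delta}.\tag{19}$$

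Since $\langle\delta g(Y)\rangle=0$, the two ends contribute opposite amounts:

$$\kappa:=\langle\delta g(Y)\,\mathbf 1\{X<K_0\}\rangle=-\langle\delta g(Y)\,\mathbf 1\{X>L-K_0\}\rangle.\tag{20}$$

Take $K_1\le y\le L-K_1$, with a constant $K_1>K_0+\max|Y-X|+\max|\delta Y|+1$. Write $Y'=Y+\delta Y$. Let $\chi_y=1$ if exactly one of $Y,Y'$ exceeds $y$, and $\chi_y=0$ otherwise. The discrete Tanaka identity reads

$$\delta\big[g(Y)-g(y)\big]_+=\mathbf 1\{Y>y\}\,\delta g(Y)+e^{-cy}\,|g(Y'-y)|\,\chi_y.$$

The left-hand side averages to zero, and the first term on the right averages to $-\kappa$. We obtain the exact relation

$$\big\langle\,|g(Y'-y)|\,\chi_y\big\rangle=\kappa\,e^{cy}.\tag{21}$$

A crossing of $y$ requires $|X-y|\le K_1$. Hence $\pi(|X-y|\le K_1)\ge\text{const}\cdot\kappa e^{cy}$.

Conversely, given $x\in[0,L]$, choose a unit interval in $[K_1,L-K_1]$ at bounded distance from $x$. The wall cannot be trapped. So from $X=x$ the variable $Y$ traverses this interval within a bounded number $T$ of steps, with probability bounded below. One of these steps covers a length of at least $1/T$. Integrating (21) over the interval gives $\pi(X=x)=O(\kappa e^{cx})$.

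Summing both bounds yields $\kappa\asymp1/Z$, where $Z=\int_0^Le^{cy}dy$. Therefore

$$\pi(X=x)=O(e^{cx}/Z),\qquad\pi(|X-y|\le K_1)\asymp e^{cy}/Z.\tag{22}$$

Note that $e^{cx}/Z\le\varepsilon$. An indicator $\mathbf 1\{X\le x\}$ changes only when $X$ is within $V$ of $x$, so

$$\langle\delta f\;\mathbf 1\{X\le x\}\rangle=O(\varepsilon)\qquad\text{whenever }f=O(1).\tag{23}$$

Next we integrate (21) up to a point $x$. A step inside the range of integration contributes $\int_0^{\delta Y}g(u)\,du=[\delta Y-g(\delta Y)]/c$. In the bulk $g(\delta Y)$ has conditional mean zero. By (19), the contribution thus has the same conditional mean as

$$B\,\delta s+\delta f,\qquad f=(Y-W)/c=O(1).$$

This identity involves only the finitely many values of $(X-VD,\psi,C)$, so it extends to $c=0$ by taking a limit. Steps near the ends of the range contribute $O(\varepsilon)$ by (22). With (23) we get

$$\kappa\int_0^xe^{cy}dy=B\,\langle\delta s\,\mathbf 1\{X\le x\}\rangle+O(\varepsilon)\qquad(0\le x\le L).$$

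Using this first at $x=L$ and then at general $x$ gives

$$\kappa Z=B\tau+O(\varepsilon),\qquad\langle\delta s\,\mathbf 1\{X\le x\}\rangle=\tau F(x)+O(\varepsilon).\tag{24}$$

### D. Current

We have $\langle\delta M\rangle=\tau(q-q_{in})$, and only $X<K_0$ contributes to this average. That region has weight $O(1/Z)$. In it $\delta\tilde M$ has mean zero and $\delta g(Y)=\delta W+O(|c|)$. Equations (19) and (20) give

$$\kappa=\frac\tau\Delta\,(q_{in}-q)+O(|c|/Z).$$

Similarly $(1-q_{out})\langle\delta\tilde M\rangle=\tau(q-q_{out})$, and only $X>L-K_0$ contributes. There $\delta M$ has mean zero and $\delta g(Y)=e^{-cL}[\delta W+O(|c|)]$. Hence

$$\kappa e^{cL}=\frac\tau\Delta\,(q_{out}-q)+O(|c|e^{cL}/Z).$$

Inserting (24), we find

$$q_{in}-q=\frac{B\Delta}Z[1+O(\varepsilon)],\qquad q_{out}-q=\frac{B\Delta\,e^{cL}}Z[1+O(\varepsilon)].\tag{25}$$

By (6), the first formula is (7) for $c\ge0$, and the second is (7) for $c\le0$.

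### E. Density

Let $K_0\le i\le L-K_0$. We say that site $i$ is *unused* in a time step if it is empty and no car crosses the bond $(i-1,i)$. A car can cross this bond only if $i$ is empty. The site is therefore unused with probability $1-q-\rho(i)$.

Once the first car has passed, the site is unused in the step $t\to t+1$ exactly if $x_n(t+1)<i<x_{n-1}(t)$ for some $n$. Put $m=t+1-n$ and $z=Vm-n+1-i$. By (14) the condition becomes

$$a_{n-1}<z\le a_n\qquad\text{and}\qquad b_m<z.$$

For an integer $z$, define $n(z)$ by the first condition, and put $m(z)=[z+n(z)-1+i]/V$. We call $z$ an *$i$-level* if $m(z)$ is an integer. The unused time steps then correspond one to one to the $i$-levels with $b_{m(z)}<z$. The level belonging to time $t$ is $A_t+O(L)$, so long-run rates may be counted in either way.

Let $R_i$ be the number of $i$-levels that $A_s$ passes in a step. These levels have $n(z)=n_s$, and $A_s+n_s\equiv w\pmod V$. So $R_i$ depends only on $i$ modulo $V$ and on the transition of $\psi$. On the road without an exit every $i$-level counts. The mean of $R_i$ in the entrance chain is thus

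$$\bar R_i=1-q_{in}-\rho_{in}(i).$$

The Poisson equation of this finite chain gives a bounded function $h_i(\psi)$ such that $R_i-\bar R_i\,\delta s+\delta h_i$ has conditional mean zero for $X\ge K_0$.

Let $N_i$ be the number of $i$-levels that $\min(A_s,b_m)$ passes in a step. The difference $R_i-N_i$ is the increment of the number of $i$-levels in $(b_m,A_s]$, which is bounded by (17). Equations (22)–(24) give

$$\langle N_i\rangle=\tau\bar R_i+O(1/Z),\qquad\langle N_i\,\mathbf 1\{X\le x\}\rangle=\tau\bar R_iF(x)+O(\varepsilon).\tag{26}$$

The position of the wall decides whether a level counts. Suppose $\min(A,b)$ passes the $i$-level $z$ in a step that ends at $(s,m)$. Then $0\le b_m-z=O(1)$, $n(z)\le n_s$, and

$$V\,[m(z)-m]=i-X+n(z)-n_s+O(1).$$

In an exit step we have $b_{m-1}<z$, and in an entrance step $A_{s-1}<z$. Let $K_2$ be a large constant, and apply (18) to the state before the step.

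If $X>i+K_2$, we get $b_{m-1}<z$ for both kinds of step. Also $m(z)\le m-1$, so the level counts.

If $X<i-K_2$, we get $A_{s-1}<z$ for both kinds of step, and hence $n(z)\ge n_s-1$. Then $m(z)\ge m$ and $b_{m(z)}\ge z$, so the level does not count.

After enlarging $K_2$ by $V$, we conclude that

$$\langle N_i\,\mathbf 1\{X>i+K_2\}\rangle\ \le\ \tau\,[1-q-\rho(i)]\ \le\ \langle N_i\,\mathbf 1\{X\ge i-K_2\}\rangle.\tag{27}$$

With (26) this gives $1-q-\rho(i)=\bar R_i[1-F(i)]+O(\varepsilon)$. Since $q$, $q_{in}$ and $q_{out}$ differ by $O(\varepsilon)$, Eq. (11) follows.

For (10) we need a lower bound on $N_i$ at regular sites. Prescribe $G=0$ and, if $\alpha<1$, no attempts. Then $A_s$ and $b_m$ both rise linearly with the number of steps. For $\alpha<1$ every $V$-th new level is an $i$-level. For $\alpha=1$ each period of the cycle produces one, because $\bar R_i>0$. So there is a constant $T$ such that, from any state with $X\ge K_0+T$, a step with $N_i\ge1$ occurs within $T$ steps with probability bounded below.

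Together with (22), this shows that

$$\langle N_i\,\mathbf 1\{X\le x\}\rangle\asymp F(x),\qquad\langle N_i\,\mathbf 1\{X>x\}\rangle\asymp1-F(x),\tag{28}$$

whenever $x$ and $L-x$ exceed a constant. The upper bounds do not require regularity.

For $c\ge0$, Eqs. (25)–(28) express $\rho(i)-\rho_{in}(i)$ as a term $\asymp F(i)$ plus an error $O(1/Z)$. Since $F(i)\ge i/Z$, the error is absorbed for $i\ge K$ if $K$ is large.

For $c\le0$, they express $1-q_{out}-\rho(i)$ as a term $\asymp1-F(i)$ plus an error $O(e^{cL}/Z)$. Since $1-F(i)\ge(L-i)e^{cL}/Z$, the error is absorbed for $i\le L-K$.

This proves (10). Summing the upper bounds in (10) over the sites gives (8), and summing (11) gives (9).

## VI. Conclusions and Discussion

In the open deterministic NS model, entrance and exit evolve as two independent finite chains whenever the wall is in the bulk, provided each runs on its own clock. The blocking of the entrance and the emptying of the exit enter the exact relation (21) only through the normalization $\kappa$. For this reason the localization length and the scaling functions can be found for every $v_{max}$ without constructing the stationary weights.

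The results also explain the observations of [9]. The value $5/6$ and the law $4\beta/5$ are close approximations but are not exact. The factor $k$ equals $2\Delta/\sigma^2$ times the slope of $q_{out}-q_{in}$, and its closeness to 2 for $\alpha=1$ and $v_{max}=5$ is a numerical coincidence.

We have not determined the amplitudes in (10) far from the transition, or the profile within a bounded distance of the ends. The method relies on (14), so it does not cover random braking in the bulk.

## Appendix A: The chain at the beginning of the system

Admissible states have $d_j\ge j$. Under an injection the velocities $v_j=\xi_j-\xi_{j-1}$ satisfy $v_j\ge\min(v_{j-1}+1,d_j)\ge j$ for $j\ge2$. The new state is therefore admissible.

Without an injection, $d'_j\ge d_{j+1}$. If $d_j'<V$, then $\psi'_j=\psi_{j+1}$ and $d'_{j+1}=d_{j+2}\le d'_j+1$. So (1) is preserved in this case too.

Let $P_u$, for $1\le u\le V$, be the state left by a car with $v_j=\min(u+j-1,V)$. Let $P_\infty=(V,2V,\dots,V^2)$ be the empty entrance. Successive injections give $P_\infty\to P_V\to\dots\to P_1$. In $P_1$ the entrance is blocked for one step, after which an injection leads to $P_2$. This is a cycle with two cars in three steps, the pattern found in [9].

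Every path meets one of these states within $V(V+1)$ steps. To see this, let $J$ be the largest $j$ with $d_j<V$, and $J=1$ if there is none. A step without injection lowers $J$, or leads to $P_\infty$ if $J=1$. Such a step occurs at least once in $V+1$ steps.

Now consider an injection that leads to none of the $P_u$. There is a first $j\ge2$ with $v_j<\min(v_{j-1}+1,V)$. Then $\xi_j=\psi_j$ and $d_j\le v_j<V$, and inductively $v_l=d_l$ for $l>j$. Such an injection requires $J\ge2$ and leaves $J$ unchanged. The claim follows.

For $\alpha<1$, the state $P_\infty$ can be reached from everywhere. It has a loop, which passes $V$ consecutive levels, so $\bar R_i>0$ for all $i$.

For $\alpha=1$, injections continue until one occurs with $\psi_1=1$. That one gives $v_j=j$, so the chain enters the cycle within $V+1$ steps and $\Lambda=2\theta/3$. The two cars of the cycle end up on two different sublattices, where $\rho_{in}=1/3=1-q_{in}$. On the other sublattices $\rho_{in}=0$.

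In both cases there is a single closed class, and the matrix restricted to its complement is nilpotent. The Perron root is therefore simple and analytic, and its right eigenvector is positive on all admissible states. The loop and the cycle give the lower bound on $\Lambda$ used in Section III.

At most $V$ injections are consecutive, so $\Lambda'\le V/(V+1)$. Equality at one point would make the analytic convex function $\Lambda$ linear with this slope. This is excluded by $\Lambda\ge\ln(1-\alpha)$ for $\alpha<1$, and by $V\ge3$ for $\alpha=1$.

For $V=5$, rule (2) shows that on the closed class $d_2=2$ if $\psi_1=0$, $d_2=3$ if $\psi_1=1$, and $d_2\ge3$ otherwise. Hence $\psi_1$ is a Markov chain by itself. An injection lowers it by one. Otherwise $0\to2$, $1\to4$, and all other values go to 5. With $\lambda=e^\Lambda$, $\eta=\alpha e^\theta$ and $\bar\alpha=1-\alpha$, the eigenvalue equation is

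$$(\lambda^3-\eta^2)\big[\lambda^3-\bar\alpha(\lambda^2+\lambda\eta+\eta^2)\big]=\bar\alpha\,\lambda\,\eta^3(2\lambda-\bar\alpha).$$

Differentiation at $\theta=0$ gives

$$q_{in}=\alpha-\frac{\alpha^6}{1+\alpha-\alpha^3+\alpha^4+\alpha^5},$$

and $\Lambda''(0)=0.219$ at $\alpha=0.44$.

## Appendix B: The chain at the end of the system

The exit chain is irreducible. By (3), successive batch sizes satisfy

$$P(U'\ge j\mid U)=\beta^j\,\mathbf 1\{U\ge j-1\},\qquad1\le j\le V.$$

The stationary probabilities are therefore $p_j=P(U\ge j)=\beta^{j(j+1)/2}$, and the mean batch size is $S$. A batch lasts $U+1$ time steps, which gives (4).

Put $S_j=p_j+\dots+p_V$. The function $\varphi(U)=\sum_jS_j\,\mathbf 1\{U\ge j\}/p_j$ solves $\varphi(U)-E[\varphi(U')\mid U]=U-S$. The asymptotic variance is $2\,\mathrm{Cov}(U,\varphi)-\mathrm{Var}\,U$, that is,

$$\Gamma''(0)=2\sum_{j=1}^VS_j\Big(j-1+\frac{S_j}{p_j}-S\Big)-\sum_{j=1}^V(2j-1)p_j+S^2.$$

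It also equals the mean conditional variance of $\varphi(U')$ given $U$. This is positive, because $\varphi$ is strictly increasing and $U'$ is never determined by $U$.

## References

[1] J. Krug, Phys. Rev. Lett. **67**, 1882 (1991).

[2] B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A **26**, 1493 (1993); G. Schütz and E. Domany, J. Stat. Phys. **72**, 277 (1993).

[3] L. G. Tilstra and M. H. Ernst, J. Phys. A **31**, 5033 (1998).

[4] M. R. Evans, N. Rajewsky, and E. R. Speer, J. Stat. Phys. **95**, 45 (1999).

[5] J. de Gier and B. Nienhuis, Phys. Rev. E **59**, 4899 (1999).

[6] A. B. Kolomeisky, G. M. Schütz, E. B. Kolomeisky, and J. P. Straley, J. Phys. A **31**, 6911 (1998).

[7] J. Brankov, arXiv:nlin/0201064 (2002).

[8] K. Nagel and M. Schreckenberg, J. Phys. I France **2**, 2221 (1992).

[9] S. Cheybani, J. Kertész, and M. Schreckenberg, Phys. Rev. E **63**, 016107 (2000); arXiv:cond-mat/0006221.

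[10] N. Jia and S. Ma, Phys. Rev. E **79**, 031115 (2009).

[11] T. Neumann and P. Wagner, Phys. Rev. E **80**, 013101 (2009), a comment on [10].

[12] N. Jia and S. Ma, Phys. Rev. E **80**, 041105 (2009).

[13] J. de Gier, J. Phys. A **34**, 3707 (2001); arXiv:nlin/0011032.

[14] G. F. Newell, Transp. Res. B **27**, 281 (1993); **36**, 195 (2002).

[15] C. F. Daganzo, Transp. Res. B **40**, 396 (2006).

[16] P. W. Glynn and W. Whitt, J. Appl. Probab. **31A**, 131 (1994).

[17] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, New York, 2003), Chap. XI.
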